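\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ql}{q_l}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}

\begin{document}

\title{Space-filling excitations in spin glasses:
Rigorous bounds for free and periodic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove bounds on the link overlap of the Edwards-Anderson Ising spin glass
with Gaussian couplings, in dimension $d\ge3$ and at any temperature $T>0$.
Its fluctuations are controlled by one number $\delta$, which is the same for
free and periodic boundary conditions. The limiting variance is at most
$2\delta(1-\bar q)$, where $\bar q$ is the limiting mean. If $\delta>0$, the
variance at linear size $L$ is at least of order $L^{1-d}$, and almost all
samples have space-filling excitations costing $O(L^{d-1})$. Hence the nonzero
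limiting variance suggested by simulations with free boundaries, if asymptotic,
is not a surface effect: it excludes a single pair of states for periodic
boundaries as well. We do not determine whether $\delta$ is positive.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Many numerical studies\cite{km,py,kpy,ky,pljy,wang,chilin} have asked whether
the large low-energy excitations of a spin glass have a space-filling surface,
and the answer has appeared to depend on the boundary conditions. With free
boundaries, Katzgraber and Young\cite{ky} (KY) found that the variance of the
link overlap, $\Var(\ql)$, extrapolates to a constant $a>0$. With periodic
boundaries the data were consistent with a decay to zero.\cite{kpy} KY left open
whether their constant reflects the bulk or the large fraction of spins on the
surface.

The competing scenarios differ on this point. Replica symmetry
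breaking\cite{mpv} (RSB) has space-filling excitations of finite energy, and
$a>0$. The droplet picture,\cite{fh} and the intermediate picture of Krzakala,
Martin, Palassini and Young\cite{km,py} (KMPY), have a single pair of states in
the bulk, and $a=0$. In the chaotic pairs picture\cite{ns98} each large sample
shows one pair of pure states, but the pair changes with the size.

Rigorous work has gone part of the way. Newman and Stein showed that
gauge-related boundary conditions, such as periodic and antiperiodic, give the
same statistics of states.\cite{ns98} Free and periodic boundaries are not
related in this way, and were compared for two-dimensional ground states in
Ref.~\onlinecite{ns25}. That paper and Ref.~\onlinecite{itoi} also argue
against RSB in finite dimension; we use neither argument. RSB has been proved
for long-range models\cite{fpr} and in the limit $d\to\infty$,\cite{almp} and
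the latter work regards the case of fixed $d$ as open. Closest to our subject,
Chatterjee studied the link overlap of two samples with slightly different
bonds,\cite{ch09} and Arguin, Newman and Stein related such bond chaos to the
existence of incongruent ground states.\cite{ans} We know of no earlier bound
that carries information on $\Var(\ql)$ from free to periodic boundaries.

Here we obtain such bounds, for the model simulated by KY and with no
perturbation of the Hamiltonian. We define a bulk quantity $\delta$, which
measures how much the nearest-neighbor correlations change with the size of the
sample. For both boundary conditions we prove, as $L\to\infty$,
\begin{equation}
\frac{T^2\delta^3}{2048\,d}\,L^{1-d}\;\le\;\Var(\ql)\;\le\;2\delta(1-\bar q)+o(1).
\label{main}
\end{equation}
We also show that $a>0$ for free boundaries forces the periodic system to be a
nontrivial mixture of states on scales growing as a power of $L$.

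Section~\ref{model} defines the model and the observables, and
Sec.~\ref{relations} collects the equilibrium relations that we need. The
results are stated and proved in Sec.~\ref{results}. Section~\ref{conclusions}
discusses them and says what remains undecided.

\section{Model and Observables}
\label{model}

We take Ising spins on $\{1,\dots,L\}^d$, with $d\ge3$ and $L\ge3$, and
\begin{equation}
{\cal H}=-\sum_b J_bS_b ,
\end{equation}
where $S_b=S_iS_j$ for a nearest-neighbor bond $b=\langle i,j\rangle$. The $J_b$
are independent standard Gaussians. There are $N_b=dL^{d-1}(L-1)$ bonds with
free boundaries and $N_b=dL^d$ with periodic boundaries. We fix $T=1/\beta>0$
and write $F=\ln Z$ and $m_b=\langle S_b\rangle$, so that $\nabla F=\beta m$.

Thermal and disorder averages are $\langle\cdots\rangle$ and $\av{\cdots}$. The
symbols $\E$, $\Var$ and $\Cov$ refer to both averages together, and
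$\Var_{\rm th}$ and $\Cov_{\rm th}$ to the thermal average alone.

The link overlap of replicas $\alpha$ and $\gamma$ is
\begin{equation}
q_{\alpha\gamma}=\frac1{N_b}\sum_bS_b^{(\alpha)}S_b^{(\gamma)} .
\end{equation}
We put $\ql=q_{12}$ and $\bar q_L=\E\,\ql$. Gaussian integration by parts gives
the relation that KY use to test equilibration,
\begin{equation}
\av{J_bm_b}=\beta\left(1-\av{m_b^2}\right).
\label{ibp}
\end{equation}

To describe bond chaos, let $J^t=e^{-t}J+\sqrt{1-e^{-2t}}\,J'$, with $J'$ an
independent copy of $J$, and define
\begin{equation}
Q_L(t)=\frac1{N_b}\sum_b\av{m_b(J)\,m_b(J^t)} .
\end{equation}
Thus $Q_L(0)=\bar q_L$.

To describe the dependence on size, place $\lfloor L/\ell\rfloor^d$ disjoint
cubes of side $\ell$ in the sample and delete every bond that is not inside one
of them. We call the resulting correlations $m_b^{\ell}$, with $m_b^\ell=0$ on
deleted bonds. The fraction of deleted bonds tends to $1/\ell$ as $L\to\infty$.

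\section{Equilibrium Relations}
\label{relations}

\subsection{Gauge-fixed couplings}

Our basic tool is that the couplings have a log-concave distribution when
conditioned on one equilibrium configuration. This idea is not ours; it
underlies Refs.~\onlinecite{bm,mmp,almp,fpr}. We combine it with the
Brascamp-Lieb inequality:\cite{bl} if $K$ has density $e^{-V}$ and the Hessian
of $V$ is at least the identity, then $\Var\,\Psi(K)\le\E|\nabla\Psi|^2$.

Consider any finite graph with couplings $\lambda_bJ_b$, where the $\lambda_b$
are constants. Draw $S$ from the Gibbs distribution and put $K_b=J_bS_b$. By
gauge invariance $F(J)=F(K)$, so the density of $K$ is proportional to
\begin{equation*}
\exp\Big(-\tfrac12|K|^2+\beta\sum_b\lambda_bK_b-F(K)\Big).
\end{equation*}
Since $F$ is convex, every smooth Lipschitz function $\Psi$ obeys
\begin{equation}
\Var\,\Psi(K)\le\E|\nabla\Psi(K)|^2 .
\label{BL}
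\end{equation}
In particular, the sum of $J_bS_b$ over any $M$ bonds has variance at most $M$.

Equation~(\ref{BL}) gives Guerra's relations\cite{guerra,cg} with an explicit
error. Let $A=\Var(q_{12})$, $B=\Cov(q_{12},q_{13})$,
$C=\Cov(q_{12},q_{34})=\Var\langle\ql\rangle$, and $U=\sum_bJ_bS_b^{(1)}$. For a
function $f$ of $n$ replicas, integration by parts gives
\begin{equation*}
\E(Uf)=\beta N_b\,\E\Big\{f\Big(\sum_{\alpha=1}^nq_{1\alpha}-nq_{1,n+1}\Big)\Big\}.
\end{equation*}
Hence $\Cov(U,q_{12})=\beta N_b(A-2B)$ and $\Cov(U,q_{23})=\beta N_b(2B-3C)$.
Both covariances are at most $\sqrt{N_b}$ in modulus. Since
$B-C=\av{\Var_{\rm th}(S\cdot m/N_b)}$, where $S\cdot m=\sum_bS_bm_b$, we get
\begin{align}
\Var\langle\ql\rangle&=\tfrac13\Var(\ql)+O(N_b^{-1/2}),\label{third}\\
\av{\Var_{\rm th}(S\cdot m/N_b)}&=\tfrac16\Var(\ql)+O(N_b^{-1/2}).\label{sixth}
\end{align}

\subsection{Adding bonds}

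Let system 1 be obtained from system 0, which has $n$ bonds, by adding $M$ bonds
with independent standard Gaussian couplings. Multiply the new couplings by
$s\in[0,1]$, and let $Y$ be the sum of $J_bS_b$ over the new bonds. By
Eq.~(\ref{BL}), $\Var\,Y\le M$ for every $s$. Since
$\partial_sF_s=\beta\langle Y\rangle_s$, integration over $s$ and the triangle
inequality give
\begin{equation}
\Var(F_1-F_0)\le\beta^2M .
\label{surface}
\end{equation}

Next let $\Psi$ be a function of the $K_b$ on the old bonds, with
$|\nabla\Psi|\le\Lambda$. Then
$\partial_s\E_s\Psi=\beta\av{\Cov_{\rm th}(\Psi,Y)}$, so the Schwarz inequality
and Eq.~(\ref{BL}) give
\begin{equation}
|\E_1\Psi-\E_0\Psi|\le\beta\Lambda\sqrt M .
\label{response}
\end{equation}
Taking for $\Psi$ the sum of the old $K_b$ and using Eq.~(\ref{ibp}), we find
\begin{equation}
\Big|\sum_{b\ {\rm old}}\big(\E_1m_b^2-\E_0m_b^2\big)\Big|\le\sqrt{nM}.
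\label{meanshift}
\end{equation}

\subsection{Expansion in the couplings}

Following Chatterjee,\cite{ch09} we expand a function of the couplings as
$X=\sum_kX_k$, where $X_k$ collects the Hermite polynomials of total degree $k$.
The average over $J'$ defines a self-adjoint semigroup $P_t$, with
$P_tX_k=e^{-kt}X_k$. Define the seminorm
\begin{align}
\|X\|_t^2&=T^2\av{\nabla X(J)\cdot\nabla X(J^t)}\nonumber\\
&=T^2\sum_{k\ge1}ke^{-(k-1)t}\av{X_k^2}.
\label{seminorm}
\end{align}
Then $\|F\|_t^2=N_bQ_L(t)$, so $Q_L$ is nonnegative and nonincreasing. For
$0<t\le1$ we have $ke^{-(k-1)t}\le1/t$, and Eq.~(\ref{surface}) yields
\begin{equation}
\|F_1-F_0\|_t^2\le M/t .
\label{smooth}
\end{equation}

\section{Results}
\label{results}

Unless stated otherwise, each result holds for both boundary conditions.

\subsection{The bulk parameter}

\noindent{\bf Theorem 1.} {\em There are limits $\bar q$ and $Q(t)$, independent
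of the boundary conditions, such that for $0<t\le1$
\begin{equation}
|\bar q_L-\bar q|\le\frac4{\sqrt L},\qquad|Q_L(t)-Q(t)|\le\frac4{\sqrt{tL}} .
\label{rates}
\end{equation}
The number $\delta=\bar q-\lim_{t\downarrow0}Q(t)$ lies in $[0,1]$, and
\begin{equation}
\lim_{\ell\to\infty}\limsup_{L\to\infty}\frac1{N_b}
\sum_b\av{(m_b-m_b^\ell)^2}=2\delta .
\label{csd}
\end{equation}}

Thus $\delta>0$ means that enlarging a sample changes the correlations on a
finite fraction of its bonds, however large the sample already is. A single pair
of bulk states gives $\delta=0$.

\smallskip\noindent{\em Proof.} For free boundaries let
$x_L=\|F\|_t/\sqrt{dL^d}\le1$. Cutting a box of side $kL$ into $k^d$ boxes of
side $L$ removes at most $d(kL)^d/L$ bonds. The squared seminorm is additive
over the pieces, so Eq.~(\ref{smooth}) gives $|x_{kL}-x_L|\le(tL)^{-1/2}$.
Comparing sizes $L$ and $L'$ through $LL'$ shows that $x_L$ converges, to
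$\sqrt{Q(t)}$ say, with error at most $(tL)^{-1/2}$. Periodic boundaries add
$dL^{d-1}$ bonds, which at most doubles this error. Finally, $x_L^2$ differs
from the free-boundary $Q_L(t)$ by at most $1/L$. This proves the second bound
in Eq.~(\ref{rates}).

The first bound follows in the same way. By Eq.~(\ref{meanshift}), each of the
two operations changes $\sum_b\av{m_b^2}$, divided by $d$ times the number of
sites, by at most $L^{-1/2}+L^{-1}$. Since $0\le Q(t)\le\bar q\le1$, we have
$\delta\in[0,1]$.

For Eq.~(\ref{csd}), write $(f,h)=N_b^{-1}\sum_b\av{f_bh_b}$ and
$\|f\|^2=(f,f)$, and put $q_0=\bar q-\delta$. Let
\begin{equation}
g=P_tm^\ell,\qquad 0<t\le\tfrac12 .
\end{equation}
We take $L\to\infty$, then $\ell\to\infty$, then $t\to0$.
Equation~(\ref{smooth}) gives $\limsup_L\|g-P_tm\|^2\le1/(2t\ell)$. Since
$(m,P_tm)=Q_L(t)$ and $\|P_tm\|^2=Q_L(2t)$, we obtain
\begin{equation}
(m,g)\to q_0,\qquad\|m-g\|^2\to\delta .
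\label{glimit}
\end{equation}
At fixed $\ell$, $\|m^\ell-P_sm^\ell\|\to0$ as $s\to0$, uniformly in $L$. So
$(m,m^\ell)$ may be replaced by $(P_sm,m^\ell)$ with $s$ small. Moreover,
\begin{equation*}
\lim_{L\to\infty}\|P_sm-P_tm\|^2=Q(2s)-2Q(s+t)+Q(2t),
\end{equation*}
which tends to zero as $s,t\to0$. Therefore $(m,m^\ell)$ has the same limit as
$(P_tm,m^\ell)=(m,g)$, namely $q_0$. Both $\|m\|^2$ and $\|m^\ell\|^2$ tend to
$\bar q$, and Eq.~(\ref{csd}) follows. $\square$

\subsection{Upper bound on the variance}

\noindent{\bf Theorem 2.} {\em
$\limsup_{L\to\infty}\Var(\ql)\le2\delta(1-\bar q)$.}

\smallskip\noindent{\em Proof.} Fix $\ell$ and $t$, and let $o(1)$ refer to
$L\to\infty$. The function $g$ is gauge covariant, so $S\cdot g(J)=\sum_bg_b(K)$.
Each derivative of $\sum_bm_b^\ell$ is $\beta$ times a covariance within one
cube, and so is at most $\beta d\ell^d$ in modulus. The smoothing $P_t$
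preserves this bound. Equation~(\ref{BL}) then gives
\begin{equation}
\Var(S\cdot g/N_b)\le\beta^2d^2\ell^{2d}/N_b=o(1).
\label{gconc}
\end{equation}

Put $\xi=m-g$ and $\rho=\xi\cdot\xi/N_b$. By Eqs.~(\ref{sixth}) and
(\ref{gconc}),
\begin{equation*}
\tfrac16\Var(\ql)=\av{\Var_{\rm th}(S\cdot\xi/N_b)}+o(1).
\end{equation*}
The thermal covariance matrix of the $S_b$ has trace
$N_b(1-\langle\ql\rangle)$, which bounds its largest eigenvalue. Hence
\begin{equation}
\tfrac16\Var(\ql)\le\av{\rho\,(1-\langle\ql\rangle)}+o(1).
\label{trace}
\end{equation}

Now $\rho=\langle\ql\rangle-2m\cdot g/N_b+g\cdot g/N_b$. The second term has
vanishing variance by Eq.~(\ref{gconc}). So does the third, being an average
over independent cubes. Thus
$\Cov(\rho,\langle\ql\rangle)=\Var\langle\ql\rangle+o(1)$. By Eq.~(\ref{third}),
the right side of Eq.~(\ref{trace}) is
\begin{equation*}
\av{\rho}(1-\bar q_L)-\tfrac13\Var(\ql)+o(1).
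\end{equation*}
It follows that $\Var(\ql)\le2\|m-g\|^2(1-\bar q_L)+o(1)$, and
Eq.~(\ref{glimit}) completes the proof. $\square$

\subsection{Lower bounds and the cost of excitations}

Define the free-energy cost of a space-filling excitation by
\begin{equation}
\Delta_L=-T\ln\big\langle{\bf1}\{\ql\le\bar q_L-\delta/4\}\big\rangle .
\end{equation}
In the pairs of configurations counted here, the fraction of bonds that differ
exceeds its mean by at least $\delta/8$.

\smallskip\noindent{\bf Theorem 3.} {\em Suppose $\delta>0$. There are constants
$c,c'>0$, depending only on $d$, $T$ and $\delta$, such that for all large $L$
\begin{gather}
\Var(\ql)\ge\frac{T^2\delta^3}{2048\,d}\,L^{1-d},\label{lowvar}\\
\E|\ql-\bar q_L|\ge\frac{c\,L^{-(d-1)/2}}{\sqrt{\ln L}},\label{lowabs}\\
{\rm Prob}\big(\Delta_L>c'L^{d-1}\big)\le e^{-cL^{d-2}}.\label{cost}
\end{gather}
Equation~(\ref{lowvar}) holds as soon as $L\ge2048/\delta^3$.}

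\smallskip\noindent{\em Proof.} We first show that chaos sets in at $t$ of order
$1/L$. By Eq.~(\ref{rates}) and the monotonicity of $Q$,
$\bar q_L-Q_L(t)\ge\delta-8/\sqrt{tL}$. From now on we take
\begin{equation}
t=\frac{256}{\delta^2L}\le1,\quad\text{so that}\quad
u\equiv\bar q_L-Q_L(t)\ge\frac\delta2 .
\label{tchoice}
\end{equation}

Let $W=\sum_bJ_bm_b=\langle U\rangle$, which has variance at most $N_b$, and let
$y=\langle\ql\rangle-\bar q_L$. The operator
${\cal L}=J\cdot\nabla-\nabla^2$ multiplies $F_k$ by $k$. Direct differentiation
and Eq.~(\ref{ibp}) give
\begin{equation}
{\cal L}F=\beta\big(W-\av{W}\big)+\beta^2N_b\,y .
\label{LF}
\end{equation}

{\em Variance.} From Eq.~(\ref{seminorm}),
\begin{equation}
\beta^2N_bu=\sum_kk\big(1-e^{-(k-1)t}\big)\av{F_k^2}\le t\av{({\cal L}F)^2}.
\label{usum}
\end{equation}
Inserting Eq.~(\ref{LF}) and using the triangle inequality,
\begin{equation*}
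\av{y^2}^{1/2}\ge\frac{T}{\sqrt{N_b}}\Big(\sqrt{u/t}-1\Big).
\end{equation*}
Here $u/t\ge\delta^3L/512$, which is at least 4 if $L\ge2048/\delta^3$. In that
case $\Var(\ql)\ge\av{y^2}\ge T^2u/(4tN_b)$, which gives Eq.~(\ref{lowvar}).

{\em Mean absolute deviation.} Let $X=F(J)-F(J^t)$. We bound its tails by the
rotation argument of Maurey and Pisier.\cite{pisier} Put
$J_\omega=J\cos\omega+J'\sin\omega$ and $\phi=\arccos e^{-t}\le\sqrt{2t}$. Then
$X=-\int_0^\phi\nabla F(J_\omega)\cdot\dot J_\omega\,d\omega$, where $J_\omega$
and $\dot J_\omega$ are independent standard Gaussian vectors. Since
$|\nabla F|^2\le\beta^2N_b$, Jensen's inequality gives, for all real $\lambda$,
\begin{equation*}
\av{e^{\lambda X}}\le e^{\lambda^2\sigma^2/2},\qquad\sigma^2=2t\beta^2N_b .
\end{equation*}
In particular $\av{X^2}\le\sigma^2$. Comparing with Eq.~(\ref{usum}),
\begin{equation*}
\av{X\,{\cal L}F(J)}=\sum_kk(1-e^{-kt})\av{F_k^2}\ge\beta^2N_bu .
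\end{equation*}
The term in $W$ of Eq.~(\ref{LF}) contributes at most
$\sigma\beta\sqrt{N_b}=\beta^2N_b\sqrt{2t}$. Hence
$\av{Xy}\ge u-\sqrt{2t}\ge\delta/4$ for large $L$. On the other hand $|y|\le1$,
so splitting at $|X|=R$ gives
\begin{equation*}
\av{Xy}\le R\av{|y|}+\sqrt2\,\sigma e^{-R^2/4\sigma^2}.
\end{equation*}
With $R=2\sigma\sqrt{d\ln L}$ the last term tends to zero. Therefore
$\E|\ql-\bar q_L|\ge\av{|y|}\ge\delta/(8R)$ for large $L$. Since
$\sigma=O(L^{(d-1)/2})$, this is Eq.~(\ref{lowabs}).

{\em Cost.} Let $\mu_J$ be the Gibbs distribution, $\nu=\mu_J\otimes\mu_{J^t}$,
and ${\cal A}=\{\ql\le\bar q_L-\delta/4\}$. The disorder-averaged mean of $\ql$
under $\nu$ is $Q_L(t)\le\bar q_L-\delta/2$. As $\ql\ge-1$, this implies
$\av{\nu({\cal A})}\ge\delta/8$.

The relative entropy of $\nu$ with respect to $\mu_J\otimes\mu_J$ is
\begin{equation*}
H=\beta(J^t-J)\cdot m(J^t)-F(J^t)+F(J),
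\end{equation*}
and $\av{H}=\beta(1-e^{-t})\av{W}\le\beta^2tN_b$. Coarse-graining to the
partition $\{{\cal A},{\cal A}^c\}$ gives
$\nu({\cal A})\,\beta\Delta_L\le H+\ln2$. With $h=\beta^2tN_b+\ln2$, which is
$O(L^{d-1})$, it follows that
\begin{equation*}
\av{\nu({\cal A})\,{\bf1}\{\beta\Delta_L>16h/\delta\}}\le\delta/16 .
\end{equation*}
So $\beta\Delta_L\le16h/\delta$ with probability at least $\delta/16$.

Finally, $|\partial\Delta_L/\partial J_b|\le4$. By Gaussian concentration,
$\Delta_L$ lies more than $x$ above its mean with probability at most
$e^{-x^2/32N_b}$, and likewise below. The lower tail shows that
$\av{\Delta_L}\le16Th/\delta+O(L^{d/2})$. The upper tail with $x=L^{d-1}$ gives
Eq.~(\ref{cost}). $\square$

\subsection{Mixtures of states}

A positive $\delta$ would also occur for chaotic pairs, so we need a second
observable to detect several states within one sample. For $r\ge2$, let the
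skeleton be the set of sites having a coordinate equal to $L$ or congruent to 1
modulo $r$. The remaining sites form separate cells of side less than $r$. Let
$\hat m_b$ be the thermal average of $S_b$ with the skeleton spins frozen in an
equilibrium configuration, and define
\begin{equation}
D_L(r)=\frac1{N_b}\sum_b\E(\hat m_b-m_b)^2 .
\end{equation}
If each large sample shows one pair of pure states, distant frozen spins have no
effect on $S_b$, and $D_L(r)$ vanishes when $L\to\infty$ and then $r\to\infty$.

\smallskip\noindent{\bf Theorem 4.} {\em With constants depending only on $d$
and $T$,
\begin{equation}
D_L^{\rm per}(r)\ge\tfrac16\Var^{\rm free}(\ql)-O\big(r^d/\sqrt L\big).
\label{mixture}
\end{equation}
The same holds with the two boundary conditions exchanged.}

\smallskip\noindent{\em Proof.} Given the skeleton the cells are independent.
Each cell touches at most $dr^d$ bonds, and no bond touches two cells. Splitting
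the thermal variance accordingly,
\begin{equation*}
\Var_{\rm th}(S\cdot m)\le dr^dN_b+N_b\sum_b\langle(\hat m_b-m_b)^2\rangle .
\end{equation*}
By Eq.~(\ref{sixth}), for either boundary condition,
\begin{equation}
\tfrac16\Var(\ql)\le D_L(r)+dr^d/N_b+O(N_b^{-1/2}).
\label{same}
\end{equation}

It remains to compare the two values of $D_L(r)$. We have
$\E(\hat m_b-m_b)^2=\E(S_b\hat m_b)-\E m_b^2$. If $b$ touches a cell, gauge
invariance shows that $S_b\hat m_b$ is the bond correlation in that cell with
couplings $K$ and all surrounding spins equal to $+1$. Otherwise
$S_b\hat m_b=1$.

The $M=dL^{d-1}$ periodic bonds join skeleton sites only. Hence the sum $\Psi$
of $S_b\hat m_b$ over the $n$ bonds of the free box is the same function of $K$
in both systems, and $|\nabla\Psi|\le\beta dr^d\sqrt n$.
Equations~(\ref{response}) and (\ref{meanshift}) now give
\begin{equation*}
|D_L^{\rm per}(r)-D_L^{\rm free}(r)|\le(\beta^2dr^d+1)\sqrt{M/n}+1/L .
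\end{equation*}
Since $M/n=1/(L-1)$, this and Eq.~(\ref{same}) prove the theorem. $\square$

\subsection{Three and four dimensions}

The expected maximum of $2^N$ centered Gaussians of variance $N_b$, with
$N=L^d$, is at most $\sqrt{2N_bN\ln2}$. This bounds the energy, and
Eq.~(\ref{ibp}) gives $1-\bar q\le T\sqrt{2\ln2/d}$. If $\Var(\ql)\to a$ for
free boundaries, Theorem 2 therefore implies
\begin{equation}
\delta\ge\frac a{2T}\sqrt{\frac d{2\ln2}} .
\end{equation}
At $T=0.2$ the fits of KY are $a=0.0032$ in three dimensions and $a=0.0063$ in
four. Were these values asymptotic, we would have $\delta>0.011$ and
$\delta>0.026$, respectively.

Theorems 3 and 4 would then apply to the {\em periodic}\/ system. Its link
overlap would have variance at least of order $L^{-2}$ in three dimensions and
$L^{-3}$ in four. Almost all samples would have space-filling excitations of
cost $O(L^2)$ and $O(L^3)$. In addition, $D_L(r)\ge a/6-o(1)$ would hold for all
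$r\ll L^{1/6}$ and $r\ll L^{1/8}$, respectively.

\section{Conclusions}
\label{conclusions}

We have shown that the fluctuations of the link overlap are bounded on both
sides by a bulk parameter $\delta$ that is common to free and periodic
boundaries. A nonzero limit of $\Var(\ql)$ for free boundaries implies
$\delta>0$, which excludes the single pair of states of the droplet and KMPY
pictures for periodic boundaries too. By Theorem 4 it also excludes chaotic
pairs. It is therefore impossible for RSB to hold asymptotically with free
boundaries while one of these other pictures holds with periodic boundaries.

In the other direction, $\delta>0$ forces the variance to exceed the
central-limit value $L^{-d}$ by at least a factor of order $L$. If
$\Var(\ql)\sim L^{-\mu_l}$, then $\mu_l\le d-1$. A faster decay along even one
sequence of sizes, with either boundary condition, implies $\delta=0$.

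These results fall short of settling the question raised by KY. We have not
shown that $\delta$ or $a$ is positive in any dimension, and we say nothing
about the spin overlap distribution $P(q)$. We have also not proved that $a$
takes the same value for both boundary conditions: for the variance itself, what
we transfer is a power-law lower bound. The constants in our bounds are too
large to be applied directly at the sizes that have been simulated.

\end{document}
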